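\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

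\title[Local Rough Paths over Fractional Brownian Motion]{Local Rough Paths over Fractional Brownian Motion:\\ Automatic Polynomiality and the Commutator Obstruction at One Quarter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60L20; Secondary 60G22, 60G15, 60H10}
\keywords{rough path, fractional Brownian motion, measurable locality, Wiener polynomial, Hermite process, stochastic flow}

\begin{document}

\begin{abstract}
Let $B$ have independent fractional Brownian components with Hurst indices $H_1,\dots,H_d\in(0,1)$. A local lift of $B$ is a family of truncated tensors $\bX_{s,t}$ with first level $B_t-B_s$, each measurable from the increments of $B$ on $[s,t]$, such that
\[
 \bX_{s,t}=\bX_{s,u}\bX_{u,t}.
\]
We study local lifts that are given only on a set of positive probability, and we assume no integrability, continuity or H\"older bound.

Every such lift extends uniquely to the whole law, and all its coordinates are Wiener polynomials. An off-diagonal second-level coordinate exists exactly when $H_a+H_b>1/2$, and we list all of them. For a common index $1/4<H\le3/4$, they differ from the canonical one by a deterministic increment and a Wiener integral. Hermite integrals of order $k\ge2$ enter when $H$ passes $1-1/(2k)$.

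The index one quarter also governs every noncommutative differential equation. For $H\le1/4$, an equation with smooth vector fields has a local solution flow on a set of positive probability only if the vector fields commute. These results extend the locality phase transition of Han, in which the classification required H\"older bounds on a set of full measure and the obstruction for flows concerned the Heisenberg equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From a locality threshold to a structure theorem}

Write $x_{s,t}:=x(t)-x(s)$ for the increments of a path in $\R^d$. Rough path theory \cite{Lyons} supplements $x$ with tensors that stand in for its iterated integrals. At the second level these obey Chen's identity
\begin{equation}\label{eq:chen}
 \A^{ab}_{s,t}=\A^{ab}_{s,u}+\A^{ab}_{u,t}+x^a_{s,u}x^b_{u,t},
 \qquad s\le u\le t.
\end{equation}
A true iterated integral over $[s,t]$ can be computed from the increments on $[s,t]$. Chevyrev and Ferrucci \cite{CF} determined which square-integrable rough path lifts of fractional Brownian motion have this property.

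Han \cite[Theorem~1.1]{Han} removed the moment assumption and obtained the following phase transition. For $H\le1/4$, no Borel set of positive probability carries a local solution of \eqref{eq:chen} with $a\neq b$. For $1/4<H\le1/2$, a local H\"older rough path on a set of full measure is square-integrable and is a deterministic translate of the canonical lift. For $H>1/2$, graded H\"older bounds single out the Young signature.

Above one quarter, these statements rely on H\"older regularity, and they do not describe what measurability and Chen's identity alone allow. At or below one quarter, the consequence drawn for differential equations concerns one linear system. We settle the first question at level two, give a structure theorem at every level, and extend the obstruction to all smooth systems.

\subsection{Local lifts on an arbitrary domain}

By self-similarity we may work on $[0,1]$. Let $\Omega:=C_0([0,1];\R^d)$ be the space of continuous paths starting at zero. Let $\mu$ be the law under which the components of the coordinate process $B$ are independent fractional Brownian motions with indices $H_1,\dots,H_d\in(0,1)$. For $J=[s,t]$, let $\F_J=\F_{s,t}$ be the sigma-field generated by the increments of all components on $J$.

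A \emph{domain} is a Borel set $D\subseteq\Omega$ with $\mu(D)>0$. A family $(F_{s,t})_{0\le s\le t\le1}$ of Borel maps on $D$ is \emph{local} if each $F_{s,t}$ agrees almost everywhere on $D$ with an $\F_{s,t}$-measurable map on $\Omega$. It is \emph{full-law} if $D=\Omega$. Identities are required to hold almost everywhere on $D$, and the exceptional set may depend on the times involved.

A \emph{local Chen coordinate} $\A^{ab}$ is a real local family satisfying \eqref{eq:chen}. A \emph{local lift} of step $m$ is a local family with values in the truncated tensor algebra $\bigoplus_{r\le m}(\R^d)^{\otimes r}$ such that
\[
 \pi_0\bX_{s,t}=1,\qquad \pi_1\bX_{s,t}=B_{s,t},\qquad \bX_{s,t}=\bX_{s,u}\bX_{u,t},
\]
where $\pi_r$ is the projection onto level $r$. The lift is \emph{wordwise-local} if each coordinate uses only the components named in its word. The trace-measurable, wordwise-local objects of \cite{Han} are local in our sense, by the Doob--Dynkin lemma.

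A \emph{Wiener polynomial} of degree at most $k$ is an element of the sum of the Wiener chaoses of orders $0,\dots,k$. For $0<H<1$, let $\cK(H)$ be the space of real distributions $g$ supported in $[0,1]$ with $\int|\widehat g(\xi)|^2|\xi|^{1-2H}\dd\xi<\infty$. This is the space of Wiener integrands for index $H$. For a word $w=(a_1,\dots,a_k)$ put
\[
 H_w:=1-\sum_{j=1}^k(1-H_{a_j}).
\]
Let $\mathcal W$ be the finite set of nondecreasing words such that either $k=1$ or $H_w>1/2$. Let $k_*$ be the greatest length of a word in $\mathcal W$. For $w\in\mathcal W$ and $g\in\cK(H_w)$, Section~\ref{sec:additive} defines the multiple Wiener--It\^o integral
\[
 Z^w(g)=\int g(u)\,{:}\dot B^{a_1}_u\cdots\dot B^{a_k}_u{:}\dd u .
\]
For $k=1$ it is the Wiener integral of $g$. For $k\ge2$ it is an integral against a Hermite process of order $k$.

\begin{theorem}[Structure of local lifts]\label{thm:main}
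Let $H_1,\dots,H_d\in(0,1)$ and let $D$ be any domain.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item Every local lift on $D$, of any step, is the restriction of a full-law local lift, which is unique up to null sets. Level $r$ of this extension is a Wiener polynomial of degree at most $r\max\{1,k_*/2\}$, and so has moments of all orders. If the given lift is wordwise-local or group-like, so is the extension.
\item For $a\ne b$, the domain $D$ carries a local Chen coordinate $\A^{ab}$ if and only if
\[
 H_a+H_b>\tfrac12 .
\]
In that case the double Wiener--It\^o integral $\overline\A^{ab}_{s,t}:=\iint_{s<u<v<t}\dd B^a_u\dd B^b_v$ exists and is such a coordinate.
\item If $a\ne b$ and $H_a+H_b>1/2$, the local Chen coordinates on $D$ are exactly the families
\begin{equation}\label{eq:classification}
 \A^{ab}_{s,t}=\overline\A^{ab}_{s,t}+\varphi(t)-\varphi(s)+\sum_{w\in\mathcal W}Z^w(\one_{[s,t]}g_w).
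\end{equation}
Here $\varphi:[0,1]\to\R$ is an arbitrary deterministic function with $\varphi(0)=0$, and $g_w\in\cK(H_w)$. These data are uniquely determined by $\A^{ab}$.
\end{enumerate}
\end{theorem}

Suppose that all indices equal $H$. Part~(ii) then contains the negative part of Han's theorem. Parts~(i) and~(iii) remove the H\"older and full-measure hypotheses from its positive parts. They also show thresholds that H\"older bounds conceal: $k_*=1$ for $H\le3/4$, and words of length $k\ge2$ occur in \eqref{eq:classification} exactly when $H>1-1/(2k)$.

When H\"older bounds are imposed, we recover the formulas of \cite{CF,Han} on every domain, without assuming wordwise locality. Let $\overline{\mathbf B}$ be the canonical lift of \cite{CQ}.

\begin{corollary}[H\"older lifts on an arbitrary domain]\label{cor:holder}
Let all indices equal $H\in(1/4,1/2]$, put $m=\lfloor1/H\rfloor$, and let $1/(m+1)<\eta<H$. Let $\bX$ be a local lift of step $m$ on a domain $D$. Suppose that $|\pi_r\bX_{s,t}|\le C(x)|t-s|^{r\eta}$ for $r\le m$, where $C$ is a finite Borel function on $D$. Then there are deterministic $r\eta$-H\"older paths $\varphi^{(r)}$, $2\le r\le m$, such that on $D$
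\[
 \pi_2\bX_{s,t}=\pi_2\overline{\mathbf B}_{s,t}+\varphi^{(2)}_{s,t},
\]
and, if $m=3$,
\[
 \pi_3\bX_{s,t}=\pi_3\overline{\mathbf B}_{s,t}+\varphi^{(3)}_{s,t}
 +\int_s^t\varphi^{(2)}_{s,u}\otimes\dd B_u+\int_s^t\dd B_u\otimes\varphi^{(2)}_{u,t}.
\]
\end{corollary}

\subsection{The threshold for a general differential equation}

Let all indices equal $H$, let $V_1,\dots,V_d$ be smooth vector fields on $\R^n$, and consider
\begin{equation}\label{eq:rde}
 \dd Y_t=\sum_{a=1}^dV_a(Y_t)\dd B^a_t .
\end{equation}
The absence of a local area does not by itself exclude a local solution of \eqref{eq:rde}, since a solution need not be built from an area. We therefore use a notion of solution that prescribes only the first-order term.

\begin{definition}[Local solution flow]\label{def:flow}
A \emph{local solution flow} of \eqref{eq:rde} on a domain $D$ is a local family $Y_{s,t}$ of $C^2$ diffeomorphisms of $\R^n$, Borel for the $C^2_{\rm loc}$ topology, such that $Y_{s,t}=Y_{u,t}\circ Y_{s,u}$ and, for every ball $K$ and every $\eps>0$,
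\begin{equation}\label{eq:consistency}
 \lim_{\delta\downarrow0}\ \sup_{t-s=\delta}\
 \mu\Bigl(D\cap\Bigl\{\bigl\|Y_{s,t}-\id-\textstyle\sum_aB^a_{s,t}V_a\bigr\|_{C^2(K)}>\eps\delta^H\Bigr\}\Bigr)=0 .
\end{equation}
\end{definition}

Some condition like \eqref{eq:consistency} is needed to tie the flow to the equation. This one allows any correction that is $o(\delta^H)$ in probability on intervals of length $\delta$.

\begin{theorem}[Commutator obstruction]\label{thm:flow}
Let all indices equal $H$ and let $D$ be any domain.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item If $H\le1/4$ and $D$ carries a local solution flow of \eqref{eq:rde}, then $[V_a,V_b]=0$ for all $a,b$.
\item Suppose that the $V_a$ and all their derivatives are bounded. Then $D$ carries a local solution flow if and only if $H>1/4$ or the vector fields commute.
\end{enumerate}
\end{theorem}

\subsection{The mechanisms behind the two theorems}

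Both proofs rest on Lusin's theorem: a Borel function takes nearly the same value at two nearby random paths, provided that both have nearly the reference law.

For Theorem~\ref{thm:main}, we split off one Gaussian slope on each of $N$ cells and replace it by a variable with finitely many values and the same first few moments. The law of the path barely changes. By Chen's identity, a coordinate of the lift is a function of bounded degree in the new variables. On a finite product space, such a function can concentrate only near its mean. That mean is a polynomial in the mean slopes, by Gaussian quadrature. Thus the coordinate is polynomial along a dense family of Cameron--Martin directions, and no moment of it has been used.

For Theorem~\ref{thm:flow}, the flow acts by isometries on $L^2(\R^n)$. We resample two small loops in each of $N$ cells. Measurability forces the total variance caused by the resampling to tend to zero, and this variance is a sum over cells. A nonzero commutator contributes at least a constant times $N^{-4H}$ in each cell. The total $N^{1-4H}$ does not tend to zero when $H\le1/4$.

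\subsection{Earlier work and plan of the paper}

The notion of locality and its analysis by chaos expansion are due to Chevyrev and Ferrucci \cite{CF}. From Han \cite{Han} we take the formulation on domains of positive probability, the use of Gaussian resampling at four corners, and the use of the Carbery--Wright inequality to obtain an $L^2$ bound. Nonlocal lifts exist for every index \cite{Unt,NT}, and Xu \cite{Xu} has recently constructed stationary causal ones for $H\le1/4$.

Dobrushin and Kel'bert \cite{DK} described local additive functionals of Gaussian fields through multiple Wiener--It\^o integrals. Proposition~\ref{prop:additive} is a result of their type. The new point is that Theorem~\ref{thm:polynomial} makes a chaos expansion available for functionals that are merely measurable on a domain. Hermite processes come from \cite{DM,Taqqu}. The existence assertions in Theorems~\ref{thm:main}(ii) and~\ref{thm:flow}(ii) are classical in substance \cite{CQ,Doss,FV}.

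Moment matching together with hypercontractivity is familiar from \cite{MOO}, and measurable polynomials are treated in \cite{Bog}. Tsirelson \cite{Tsi} studied group-valued processes through their unitary representations, and we borrow that viewpoint. The power counting behind Theorem~\ref{thm:flow} also underlies Hairer's result \cite{Hairer} that attenuated fractional noise produces diffusion along Lie brackets.

Part~I proves Theorem~\ref{thm:main}. Sections~\ref{sec:kernels} and~\ref{sec:gaussian} collect Gaussian tools, Section~\ref{sec:polynomial} proves polynomiality, and Sections~\ref{sec:extension}--\ref{sec:classification} deduce the classification. Part~II proves Theorem~\ref{thm:flow} and needs only Sections~\ref{sec:kernels} and~\ref{sec:gaussian}.

\part{Polynomial structure of local lifts}

\section{Kernels and Cameron--Martin estimates}\label{sec:kernels}

We use $\widehat f(\xi)=\int e^{-i\xi\cdot u}f(u)\dd u$. For a step function $g$, the variance of $B^a(g):=\int g\dd B^a$ is $\|g\|_{H_a}^2$, where
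\[
 \|g\|_H^2:=c_H\int_\R|\widehat g(\xi)|^2|\xi|^{1-2H}\dd\xi,\qquad c_H>0.
\]
For a word $w=(a_1,\dots,a_k)$, let $\cK_w$ be the space of real distributions $f$ supported in $[0,1]^k$ with
\[
 \|f\|_w^2:=\int_{\R^k}|\widehat f(\xi)|^2\prod_{j=1}^kc_{H_{a_j}}|\xi_j|^{1-2H_{a_j}}\dd\xi<\infty .
\]

Throughout Part~I, $N$ is a power of two, and the \emph{cells} are $J_i:=[(i-1)/N,i/N]$ for $1\le i\le N$. If $\phi\in C_c^\infty(0,1)$ and $\phi_N$ is its cellwise average, then $\phi_N\to\phi$ in $L^1$ with bounded total variation. Hence $|\widehat\phi_N-\widehat\phi|\le\min\{o(1),C/|\xi|\}$, and
\begin{equation}\label{eq:step}
 \int_\R|\widehat\phi_N-\widehat\phi|^2|\xi|^\alpha\dd\xi\longrightarrow0\qquad(-1<\alpha<1).
\end{equation}

The following facts are standard; compare \cite{Picard}. We recall the reasons for them.

\begin{lemma}[Integrand spaces]\label{lem:kernels}
Let $J\subseteq[0,1]$ be a closed interval of positive length.
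\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item The space $\cK_w$ is complete. Its elements supported in $J^k$ form the closed span of the tensor products of indicators of subintervals of $J$.
\item No nonzero element of $\cK(H)$ has finite support.
\item Multiplication by $\one_J$ extends from smooth functions to a bounded operator on $\cK(H)$.
\item If $H\le1/2$, then $\cK(H)$ embeds continuously in $L^2[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The reciprocal of the weight is locally integrable and defines a tempered measure. So convergence in norm implies convergence of distributions, and support conditions are closed. Translations and dilations are strongly continuous for the norm. By shrinking towards the centre of $J^k$ and mollifying, we approximate an element supported in $J^k$ by smooth functions supported in the interior. These are limits of sums of smooth tensor products, to whose factors \eqref{eq:step} applies.

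(b) The Fourier transform would be a nonzero exponential polynomial. Its mean square over $[\rho,2\rho]$ stays bounded below as $\rho\to\infty$, while $1-2H>-1$.

(c) On the Fourier side the operator is a combination of modulated Hilbert transforms. The Hilbert transform is bounded on $L^2(|\xi|^\alpha\dd\xi)$ for $|\alpha|<1$ \cite{HMW}.

(d) For a step function on $[0,1]$ we have $|\widehat g|\le\|g\|_{L^2}$. Hence
\[
 (2\pi-2)\|g\|_{L^2}^2\le\int_{|\xi|>1}|\widehat g|^2\dd\xi\le C\|g\|_H^2 .\qedhere
\]
\end{proof}

By (a), $\cK_w$ is the Hilbert tensor product of the spaces $\cK(H_{a_j})$. Let $I_w:\cK_w\to L^2(\mu)$ be the multiple integral, which sends $g_1\otimes\dots\otimes g_k$ to the Wick product of the variables $B^{a_j}(g_j)$. Every $F\in L^2(\mu)$ has a unique expansion \cite{Janson}
\begin{equation}\label{eq:chaos}
 F=\E F+\sum_{w\text{ nondecreasing}}I_w(f^w),
\end{equation}
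with $f^w$ symmetric in the variables that carry the same letter. Again by (a), $F$ has an $\F_J$-measurable version if and only if every $f^w$ is supported in $J^{|w|}$.

Let $\Hh$ be the Cameron--Martin space of $\mu$. It is the orthogonal sum of the duals of the spaces $\cK(H_a)$, where a functional $\ell$ corresponds to the path $t\mapsto\ell(\one_{[0,t]})$. Let $e_{i,a}$ be the path whose derivative is $\one_{J_i}$ in component $a$ and zero in the other components. Let $\cV_N$ be the span of these $dN$ paths, and put
\[
 \kappa:=\min\{\tfrac12,\,1-\max_aH_a\}>0 .
\]

\begin{lemma}[Piecewise linear shifts]\label{lem:CM}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item Let $h\in\Omega$ be piecewise linear and nonzero only in component $a$. Let $u$ be its derivative, extended by zero. Then $h\in\Hh$ and $\|h\|_\Hh^2\le C\int|\widehat u|^2|\xi|^{2H_a-1}\dd\xi$.
\item There is a constant $C_0$, independent of $N$, with $\bigl\|\sum z_{i,a}e_{i,a}\bigr\|_\Hh^2\le C_0N^{-2\kappa}\sum z_{i,a}^2$.
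\item The union of the spaces $\cV_N$ is dense in $\Hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Plancherel's identity and the Cauchy--Schwarz inequality to the functional $g\mapsto\int gu$.

For (b), treat one component, of index $H$, and let $u=\sum z_i\one_{J_i}$. If $H\le1/2$, the integral in (a) is at most $C\|u\|_{L^2}^2=CN^{-1}\sum z_i^2$. If $H>1/2$, put $p(\theta)=\sum_jz_je^{-ij\theta}$. The substitution $\xi=N\theta$ bounds the integral by
\[
 N^{2H-2}\int_\R|p(\theta)|^2\min\{1,4\theta^{-2}\}|\theta|^{2H-1}\dd\theta\le CN^{2H-2}\sum z_i^2 .
\]
Here we summed over the periods of $p$ and used $1/2<H<1$.

For (c), let $g\in\cK(H_a)$ be annihilated by all dyadic step functions. By \eqref{eq:step} with $\alpha=2H_a-1$, it is annihilated by $C_c^\infty(0,1)$. It is then supported in $\{0,1\}$, and vanishes by Lemma~\ref{lem:kernels}(b).
\end{proof}

\section{Gaussian splitting and stability of Borel functions}\label{sec:gaussian}

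We shall split off independent Gaussian coefficients along directions that need not be orthogonal.

\begin{lemma}[Gaussian splitting]\label{lem:splitting}
Let $h_1,\dots,h_M\in\Hh$ satisfy $\|\sum z_jh_j\|_\Hh^2\le\sum z_j^2$ for all $z\in\R^M$. Then there are a random path $R$ and a standard Gaussian vector $\gamma$, independent of $R$, such that $R+\sum\gamma_jh_j$ has law $\mu$.
\end{lemma}

\begin{proof}
Let $E$ be the span of the $h_j$. Write $B=R_0+G$, where $G$ is a standard Gaussian element of the Euclidean space $E\subset\Hh$ and is independent of $R_0$. The map $Tz=\sum z_jh_j$ is a contraction from $\R^M$ to $E$. So $G$ has the law of $T\gamma+(1-TT^*)^{1/2}G'$, where $\gamma$ and $G'$ are standard and independent of each other and of $R_0$. Take $R=R_0+(1-TT^*)^{1/2}G'$.
\end{proof}

The next lemma is where measurability enters both main proofs.

\begin{lemma}[Stability]\label{lem:lusin}
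Let $X_N,X_N'$ be random paths whose laws both converge in total variation to one probability measure $\nu$. Suppose that $\|X_N-X_N'\|_\infty\to0$ in probability. If $F$ is a Borel map from $\Omega$ to a separable metric space, then the distance between $F(X_N)$ and $F(X_N')$ tends to zero in probability.
\end{lemma}

\begin{proof}
By Lusin's theorem, $F$ is uniformly continuous on a compact set of $\nu$-measure at least $1-\eps$. Both paths lie in this set with probability at least $1-2\eps-o(1)$.
\end{proof}

The Carbery--Wright inequality \cite[Theorem~8]{CW} states that a nonzero polynomial $P$ of degree at most $k$ in finitely many Gaussian variables satisfies
\begin{equation}\label{eq:CW}
 \Pp(|P|\le M)\le Ck\,(M/\|P\|_{L^2})^{1/k},
\end{equation}
where $C$ is an absolute constant. By $L^2$ approximation it holds for all Wiener polynomials. It has two consequences that we shall use.

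\begin{lemma}[Identity principle]\label{lem:identity}
Let $P$ be a Wiener polynomial and $D$ a domain.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item If $P=0$ almost everywhere on $D$, then $P=0$ almost everywhere.
\item Let $\mathcal G$ be a sigma-field generated by a family of increments of components of $B$. If $P$ agrees almost everywhere on $D$ with a $\mathcal G$-measurable function, then $P$ has a $\mathcal G$-measurable version.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:CW} as $M\downarrow0$. For (b), let $B'$ be a conditionally independent copy of $B$ given $\mathcal G$. The pair $(B,B')$ is Gaussian, and $P(B)-P(B')$ is a Wiener polynomial of this pair. It vanishes on the event $\{B,B'\in D\}$, whose probability is $\E[\mu(D\mid\mathcal G)^2]\ge\mu(D)^2$. By \eqref{eq:CW} it vanishes almost surely. So the conditional variance of $P$ given $\mathcal G$ is zero.
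\end{proof}

\section{Bounded interaction order forces polynomiality}\label{sec:polynomial}

Only one consequence of multiplicativity is needed in this section.

\begin{definition}[Interaction order]
A Borel function $F:D\to\R$ has \emph{interaction order at most $r$} if the following holds for every $N$. The function $F$ agrees almost everywhere on $D$ with a finite sum $F_N$ of real functions on $\Omega$, each of which is measurable from the increments on at most $r$ of the cells $J_1,\dots,J_N$.
\end{definition}

No bound is placed on the summands, or on their dependence on $N$. Put $q:=\lfloor1/\kappa\rfloor\ge2$, so that $(q+1)\kappa>1$.

\begin{theorem}[Automatic polynomiality]\label{thm:polynomial}
A Borel function of interaction order at most $r$ on a domain $D$ agrees almost everywhere on $D$ with a Wiener polynomial of degree at most $rdq$.
\end{theorem}

\subsection{Two facts about finitely supported variables}

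The first replaces a shifted Gaussian variable by a variable whose support does not move with the shift.

\begin{lemma}[Quadrature with a fixed support]\label{lem:quadrature}
There are points $z_0,\dots,z_q\in\R$, polynomials $\omega_0,\dots,\omega_q$ of degree at most $q$ with $\sum\omega_j\equiv1$, and constants $\theta_0,\omega_*,C>0$ such that the following holds for $|\theta|\le\theta_0$. Each $\omega_j(\theta)$ is at least $\omega_*$, and the law $\rho_\theta:=\sum\omega_j(\theta)\delta_{z_j}$ has the same moments as $N(\theta,1)$ up to order $q$. Moreover, if $\zeta\sim\rho_\theta$ and the standard Gaussians $\gamma,\gamma'$ are all independent, then
\begin{equation}\label{eq:TV}
 d_{\rm TV}\bigl(\gamma'+\eps\zeta,\ \gamma'+\eps(\theta+\gamma)\bigr)\le C\eps^{q+1}\qquad(\eps>0),
\end{equation}
where $d_{\rm TV}$ is the total variation distance between the laws.
\end{lemma}

\begin{proof}
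Let the $z_j$ be the zeros of the Hermite polynomial of degree $q+1$, and let $\ell_j$ be the corresponding Lagrange polynomials. Put $\omega_j(\theta):=\E\ell_j(\theta+\gamma)$. Lagrange interpolation gives $\sum\omega_j(\theta)p(z_j)=\E p(\theta+\gamma)$ whenever $\deg p\le q$. The numbers $\omega_j(0)$ are the Gauss quadrature weights, which are positive. Continuity gives $\theta_0$ and $\omega_*$.

Let $\phi$ be the standard Gaussian density. In $L^1(\R)$, the function $\phi(\cdot-y)$ differs from its Taylor polynomial of order $q$ in $y$ by at most $C|y|^{q+1}$. Average over $y=\eps\zeta$ and over $y=\eps(\theta+\gamma)$. The two Taylor polynomials have the same average, which proves \eqref{eq:TV}.
\end{proof}

The second lets us pass from convergence in probability to convergence of means.

\begin{lemma}[Concentration locates the mean]\label{lem:PZ}
Let $\zeta_1,\dots,\zeta_N$ be independent and finitely supported, with all atoms of mass at least $p_*$. Let $Y$ be a sum of functions, each depending on at most $r$ of them. There is $c_0=c_0(r,p_*)>0$ such that $|\E Y|>2\eps$ implies $\Pp(|Y|>\eps)\ge c_0$.
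\end{lemma}

\begin{proof}
Hypercontractivity on finite product spaces \cite[Chapter~10]{OD} gives $\|Y\|_{L^4}\le C^r\|Y\|_{L^2}$, with $C$ depending only on $p_*$. The Paley--Zygmund inequality for $Y^2$ then gives $\Pp(|Y|\ge\frac12\|Y\|_{L^2})\ge\frac9{16}C^{-4r}$. Finally, $\|Y\|_{L^2}\ge|\E Y|$.
\end{proof}

\subsection{Polynomiality along finite-dimensional slices}

Let $F$ be as in Theorem~\ref{thm:polynomial}, extend it by zero outside $D$, and put $k:=rdq$.

\begin{proposition}[Polynomial slices]\label{prop:slices}
Let $L$ be a power of two. For $\mu$-almost every $x$, the function $h\mapsto F(x+h)$ agrees Lebesgue-almost everywhere on $\{h\in\cV_L:x+h\in D\}$ with a polynomial of degree at most $k$.
\end{proposition}

\begin{proof}
Fix $\sigma>0$, and let $K$ be the set of $h\in\cV_L$ all of whose slopes have modulus at most $\sigma\theta_0$. For $N\ge L$, write $j=(i,a)$ for the $dN$ indices. Each $h\in K$ has the form
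\[
 h=\sigma\sum_j\theta_j(h)e_j,
\]
where $\theta_j$ is linear and $|\theta_j(h)|\le\theta_0$.

\emph{Step 1: discrete replacement.}
Put $\tau:=N^\kappa/\sqrt{2C_0}$, and take $N$ so large that $\sigma\le\tau$. By Lemma~\ref{lem:CM}(b), the $2dN$ vectors $\tau e_j,\sigma e_j$ satisfy the hypothesis of Lemma~\ref{lem:splitting}. We may therefore realize $\mu$ as the law of
\[
 X=R+\sigma\sum_j\gamma_je_j,\qquad R=R'+\tau\sum_j\gamma_j'e_j,
\]
where $R'$ and the standard Gaussians $\gamma_j,\gamma_j'$ are independent. Fix $h\in K$. Take variables $\zeta_j\sim\rho_{\theta_j(h)}$, independent of one another and of everything else, and put
\[
 X_h:=R+\sigma\sum_j\zeta_je_j .
\]
Condition on $R'$ and apply \eqref{eq:TV} with $\eps=\sigma/\tau$ in each coordinate. This gives
\begin{equation}\label{eq:TVpath}
 d_{\rm TV}(X_h,X+h)\le CdN(\sigma/\tau)^{q+1}=O(N^{1-(q+1)\kappa})\longrightarrow0 .
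\end{equation}
The variables $\zeta_j-\theta_j(h)-\gamma_j$ are independent and centred, with variance two. Each $e_j$ has total increment $1/N$. So Doob's inequality gives
\[
 \E\|X_h-(X+h)\|_\infty^2=O(1/N).
\]

The law of $X+h$ does not depend on $N$, and it is equivalent to $\mu$ by the Cameron--Martin theorem. Apply Lemma~\ref{lem:lusin} to the map $(\one_D,F)$. By \eqref{eq:TVpath}, we also have $\Pp(X_h\in D,\ F_N(X_h)\ne F(X_h))\to0$. Hence, for every $\eps>0$,
\begin{equation}\label{eq:close}
 \Pp\bigl(X+h\in D,\ |F_N(X_h)-F(X+h)|>\eps\bigr)\longrightarrow0 .
\end{equation}

\emph{Step 2: the conditional mean.}
Define
\[
 P_N(h):=\sum_{l\in\{0,\dots,q\}^{dN}}\ \prod_j\omega_{l_j}(\theta_j(h))\;F_N\Bigl(R+\sigma\sum_jz_{l_j}e_j\Bigr).
\]
This finite sum is the conditional mean of $F_N(X_h)$ given $(R,X)$. The increments of $X_h$ on $J_i$ depend only on $R$ and on the block $(\zeta_{i,a})_{a\le d}$. So, for fixed $R$, each summand of $F_N(X_h)$ involves at most $r$ blocks, that is, at most $rd$ of the $\zeta_j$. The weights of the remaining variables sum to one. Therefore $P_N$ is a random polynomial on $\cV_L$ of degree at most $k$.

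Condition on $(R,X)$ and apply Lemma~\ref{lem:PZ} to $Y=F_N(X_h)-F(X+h)$, regarded as a function of the blocks, with $p_*=\omega_*^d$. We obtain
\[
 \Pp\bigl(X+h\in D,\ |P_N(h)-F(X+h)|>2\eps\bigr)\le c_0^{-1}\,\Pp\bigl(X+h\in D,\ |Y|>\eps\bigr).
\]
The right side tends to zero by \eqref{eq:close}.

\emph{Step 3: passage to the limit.}
For $x\in\Omega$, put
\[
 \Lambda(x):=\inf_{\deg P\le k}\int_K\one_D(x+h)\min\{1,|F(x+h)-P(h)|\}\dd h .
\]
The infimum may be taken over a countable set, so $\Lambda$ is Borel. Testing with $P=P_N$ gives
\[
 \int\Lambda\dd\mu\le\int_K\E\bigl[\one_D(X+h)\min\{1,|F(X+h)-P_N(h)|\}\bigr]\dd h .
\]
By Step~2 and dominated convergence, the right side tends to zero. Thus $\Lambda=0$ almost everywhere.

A finite-dimensional space of functions is closed under convergence in measure. So whenever $\Lambda(x)=0$, the function $F(x+\cdot)$ agrees almost everywhere on $\{h\in K:x+h\in D\}$ with a polynomial of degree at most $k$. Now let $\sigma\to\infty$ through the integers. The polynomials coincide as soon as this set has positive measure.
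\end{proof}

\subsection{From slices to one Wiener polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
By Lemma~\ref{lem:CM}(c), $\Hh$ has an orthonormal basis $(b_j)$ whose first $dL$ vectors span $\cV_L$, for every power of two $L$. Write $B=\sum\gamma_jb_j$ with independent standard Gaussians $\gamma_j$. The series converges uniformly almost surely \cite{Bog}. Put
\[
 R_L:=\sum_{j>dL}\gamma_jb_j,\qquad \mathcal T_L:=\sigma(\gamma_j:j>dL).
\]
The property in Proposition~\ref{prop:slices} is invariant under translation of $x$ by $\cV_L$. It therefore holds almost surely at $x=R_L$.

Choose $M$ such that $D_M:=D\cap\{|F|\le M\}$ has measure $\beta>0$, and put
\[
 G_L:=\{\mu(D_M\mid\mathcal T_L)\ge\beta/2\}.
\]
Reverse martingale convergence and Kolmogorov's zero--one law give $\mu(G_L)\to1$. On $G_L$, the polynomial $p_L$ that represents $F$ on the slice through $R_L$ is unique. It is the Gaussian least-squares fit to $F$ on the slice of $D_M$, so its coefficients are $\mathcal T_L$-measurable. Put
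\[
 F^L:=\one_{G_L}\,p_L(\gamma_1,\dots,\gamma_{dL}).
\]
Then $F^L=F$ almost everywhere on $D\cap G_L$.

On $G_L$, the conditional probability of $|p_L|\le M$ given $\mathcal T_L$ is at least $\beta/2$. So \eqref{eq:CW} bounds $\|F^L\|_{L^2}$ uniformly in $L$. Let $\widetilde F$ be a weak limit point of $(F^L)$ in $L^2(\mu)$.

A product of Hermite polynomials in the $\gamma_j$ of total degree greater than $k$ is orthogonal to $F^L$ for all large $L$. Hence $\widetilde F$ is a Wiener polynomial of degree at most $k$. If $A\subseteq D$ is a Borel set on which $F$ is bounded, then
\[
 \E[F^L\one_A]=\E[F\one_{A\cap G_L}]\longrightarrow\E[F\one_A].
\]
Thus $\widetilde F=F$ almost everywhere on $D$.
\end{proof}

The proof used only parts (b) and (c) of Lemma~\ref{lem:CM}. It applies to any centred Gaussian measure on $\Omega$ with those two properties, for some $\kappa\in(0,1/2]$.

\section{Extension from a domain to the full law}\label{sec:extension}

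Lifts, Chen coordinates and additive functionals can be treated together. Let $\mathfrak n$ be a finite-dimensional real associative algebra with $\mathfrak n^{r+1}=0$, and let $1+\mathfrak n$ be the corresponding group.

\begin{proposition}[Polynomial extension]\label{prop:extension}
Let $M_{s,t}$ be a local family on a domain $D$, with values in $1+\mathfrak n$, such that $M_{s,t}=M_{s,u}M_{u,t}$. Then $M$ is the restriction of a full-law local multiplicative family $\widetilde M$, unique up to null sets. The coordinates of $\widetilde M$ are Wiener polynomials.
\end{proposition}

\begin{proof}
Multiplicativity gives $M_{s,s}=1$. For $s<t$, it expresses $M_{s,t}$ on $D$ as the ordered product of the $M_{J_i\cap[s,t]}$ over the cells that meet $(s,t)$. Replace each factor by a version $1+n_i$ that is defined on $\Omega$ and is $\F_{J_i}$-measurable. In the expansion of $\prod(1+n_i)$, every product of more than $r$ of the $n_i$ vanishes. So each coordinate of $M_{s,t}$ has interaction order at most $r$.

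Theorem~\ref{thm:polynomial} now provides polynomial extensions $\widetilde M_{s,t}$. They are local by Lemma~\ref{lem:identity}(b). The coordinates of $\widetilde M_{s,t}-\widetilde M_{s,u}\widetilde M_{u,t}$ are Wiener polynomials that vanish on $D$, so they vanish almost everywhere.

Any other full-law extension is also polynomial, by the case $D=\Omega$. It equals $\widetilde M$ by Lemma~\ref{lem:identity}(a).
\end{proof}

\section{Local additive functionals}\label{sec:additive}

For a word $w$ of length $k$ and a compactly supported distribution $g$ on $\R$, let $g^w$ be the image of $g$ under the diagonal map $u\mapsto(u,\dots,u)\in\R^k$. Thus $\widehat{g^w}(\xi)=\widehat g(\xi_1+\dots+\xi_k)$. For $\alpha,\alpha'>0$ with $\alpha+\alpha'<1$, we have the Riesz formula
\[
 |\xi|^{\alpha-1}*|\xi|^{\alpha'-1}=C|\xi|^{\alpha+\alpha'-1}.
\]
Applying it repeatedly with the exponents $2-2H_{a_j}$ gives
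\begin{equation}\label{eq:riesz}
 \|g^w\|_w=C_w\|g\|_{H_w}\qquad(w\in\mathcal W),
\end{equation}
with $0<C_w<\infty$. We define $Z^w(g):=I_w(g^w)$ for $w\in\mathcal W$ and $g\in\cK(H_w)$.

\begin{proposition}[Additive functionals]\label{prop:additive}
The real local families on a domain $D$ that satisfy $A_{s,t}=A_{s,u}+A_{u,t}$ are exactly the families
\begin{equation}\label{eq:additive}
 A_{s,t}=\varphi(t)-\varphi(s)+\sum_{w\in\mathcal W}Z^w(\one_{[s,t]}g_w),
\end{equation}
where $\varphi$ is deterministic with $\varphi(0)=0$, and $g_w\in\cK(H_w)$. The data are unique.
\end{proposition}

\begin{proof}
The right side of \eqref{eq:additive} is additive. It is local because its kernels are supported in powers of $[s,t]$.

Conversely, let $A$ be local and additive. Apply Proposition~\ref{prop:extension} to $\mathfrak n=\R$ with the zero product. We may then assume that $A$ is full-law and square-integrable. Put $\varphi(t):=\E A_{0,t}$, and let $f^w_{s,t}$ be the kernels of $A_{s,t}$ in \eqref{eq:chaos}. They are additive and supported in $[s,t]^k$, where $k=|w|$.

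Suppose that $k\ge2$, and write $f=f^w_{s,t}$. Additivity puts the support of $f$ in $\bigcup_iJ_i^k$ for every $N$, hence in the diagonal. A compactly supported distribution carried by a linear subspace is a finite sum of transversal derivatives of distributions on that subspace \cite[Theorem~2.3.5]{Hor}. So $\widehat f$ restricts to a polynomial $P_\lambda$ on each hyperplane $\{\sum\xi_j=\lambda\}$. By Fubini's theorem, for almost every $\lambda$,
\begin{equation}\label{eq:hyperplane}
 \int_{\sum\xi_j=\lambda}|P_\lambda(\xi)|^2\prod_j|\xi_j|^{1-2H_{a_j}}<\infty .
\end{equation}

Suppose that $P_\lambda$ is nonzero, of degree $p$. Choose a direction parallel to the hyperplane at which no coordinate vanishes and the leading part of $P_\lambda$ is nonzero. In a narrow cone around this direction, the integrand at large radius $\rho$ is comparable to $\rho^{2p+\sum(1-2H_{a_j})}$. The hyperplane has dimension $k-1$, so \eqref{eq:hyperplane} forces
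\[
 2p+2\sum_j(1-H_{a_j})<1 .
\]
Hence $p=0$ and $H_w>1/2$. It follows that $f=0$ if $w\notin\mathcal W$.

If $w\in\mathcal W$, continuity shows that $\widehat f$ depends only on $\sum\xi_j$. Thus $f=(g_{s,t})^w$, where $g_{s,t}$ is the image of $f$ under the first coordinate projection. This distribution is supported in $[s,t]$, and it lies in $\cK(H_w)$ by \eqref{eq:riesz}. For $k=1$ the same conclusion is immediate.

Put $g_w:=g_{0,1}=g_{0,s}+g_{s,t}+g_{t,1}$. Then $g_{s,t}-\one_{[s,t]}g_w$ belongs to $\cK(H_w)$ and is supported in $\{s,t\}$. It vanishes by Lemma~\ref{lem:kernels}(b), which proves \eqref{eq:additive}. Uniqueness follows from Lemma~\ref{lem:identity}(a) and the uniqueness of \eqref{eq:chaos}.
\end{proof}

\section{Classification of local lifts}\label{sec:classification}

The threshold at level two comes from the norm of a single kernel. Let $\Delta_{s,t}$ be the indicator of $\{(u,v):s<u<v<t\}$.

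\begin{lemma}[The triangle kernel]\label{lem:triangle}
For $s<t$, the function $\Delta_{s,t}$ belongs to $\cK_{(a,b)}$ if and only if $H_a+H_b>1/2$.
\end{lemma}

\begin{proof}
By translation and scaling, take $[s,t]=[0,1]$. Let $\chi$ be the Fourier transform of $\one_{[0,1]}$. Then
\[
 \widehat\Delta_{0,1}(\xi,\xi')=\frac{\chi(\xi')-\chi(\xi+\xi')}{i\xi}.
\]
If $\xi\ge10$ and $|\xi+\xi'|\le1$, then $|\chi(\xi+\xi')|\ge0.95$ and $|\chi(\xi')|\le2/9$. So $|\widehat\Delta_{0,1}|\ge1/(2\xi)$ there. The squared norm is therefore at least $c\int_{10}^\infty\xi^{-2H_a-2H_b}\dd\xi$, which is infinite when $H_a+H_b\le1/2$.

For the converse, write $\langle\xi\rangle=1+|\xi|$. We have
\[
 |\widehat\Delta_{0,1}(\xi,\xi')|\le C\langle\xi\rangle^{-1}\bigl(\langle\xi'\rangle^{-1}+\langle\xi+\xi'\rangle^{-1}\bigr).
\]
For $|\xi|\ge1$ this follows from the formula. For $|\xi|\le1$ it follows by integrating by parts in $v$. For $|\alpha|<1$, we also have $\int|\xi'|^\alpha\langle\xi+\xi'\rangle^{-2}\dd\xi'\le C\langle\xi\rangle^\alpha$. The squared norm is thus at most
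\[
 C+C\int_\R|\xi|^{1-2H_a}\langle\xi\rangle^{-1-2H_b}\dd\xi,
\]
which is finite when $H_a+H_b>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Apply Proposition~\ref{prop:extension} to the tensors with zero scalar part. The condition on the first level and the shuffle identities pass to the extension by Lemma~\ref{lem:identity}(a). Wordwise locality passes to it by Lemma~\ref{lem:identity}(b).

Put $\varrho:=\max\{1,k_*/2\}$. Level one has degree $1\le\varrho$. Let $r\ge2$, and suppose that each level $j<r$ has degree at most $j\varrho$. Then
\[
 \pi_r\bX_{s,t}-\pi_r\bX_{s,u}-\pi_r\bX_{u,t}=\sum_{j=1}^{r-1}\pi_j\bX_{s,u}\otimes\pi_{r-j}\bX_{u,t}
\]
has degree at most $r\varrho$. So the component of $\pi_r\bX$ in a chaos of order $k>r\varrho$ is local and additive. Since $k>2\varrho\ge k_*$, it vanishes by Proposition~\ref{prop:additive}.

(ii) If $H_a+H_b>1/2$, put $\overline\A^{ab}_{s,t}:=I_{(a,b)}(\Delta_{s,t})$, which exists by Lemma~\ref{lem:triangle}. This family is local. It satisfies \eqref{eq:chen} because
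\[
 \Delta_{s,t}=\Delta_{s,u}+\Delta_{u,t}+\one_{[s,u]}\otimes\one_{[u,t]}
\]
almost everywhere, and $B^a$ and $B^b$ are independent.

Now let $H_a+H_b\le1/2$, and suppose that $D$ carries a local Chen coordinate. Chen's identity says that the matrices
\[
 \begin{pmatrix}1&B^a_{s,t}&\A^{ab}_{s,t}\\0&1&B^b_{s,t}\\0&0&1\end{pmatrix}
\]
are multiplicative. By Proposition~\ref{prop:extension}, we may assume that $\A^{ab}$ is full-law and square-integrable. Let $f_{s,t}\in\cK_{(a,b)}$ be the kernel of its projection onto the range of $I_{(a,b)}$. It is supported in $[s,t]^2$, and iterating \eqref{eq:chen} gives
\[
 f_{0,1}=\sum_if_{J_i}+\sum_{i<j}\one_{J_i}\otimes\one_{J_j}.
\]
Both indices are below $1/2$, so $\cK_{(a,b)}\subset L^2([0,1]^2)$ by Lemma~\ref{lem:kernels}(d). The last display shows that $f_{0,1}=\Delta_{0,1}$ almost everywhere outside $\bigcup_iJ_i^2$. Letting $N\to\infty$ gives $f_{0,1}=\Delta_{0,1}$, which contradicts Lemma~\ref{lem:triangle}.

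(iii) A family $\A^{ab}$ is a local Chen coordinate if and only if $\A^{ab}-\overline\A^{ab}$ is local and additive. Apply Proposition~\ref{prop:additive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Replace $\bX$ by its polynomial extension. For some $M$, the set $D\cap\{C\le M\}$ has positive measure. So \eqref{eq:CW} gives $\|\pi_r\bX_{s,t}\|_{L^2(\mu)}\le C'|t-s|^{r\eta}$, with $C'$ independent of $s$ and $t$. The canonical lift is local and satisfies the same bounds \cite{CQ,FV}.

Let $A$ be any full-law local additive family with $\|A_{s,t}\|_{L^2(\mu)}\le C|t-s|^\vartheta$, where $\vartheta>1/2$. Since $H\le1/2$, only words of length one occur in \eqref{eq:additive}. By Lemma~\ref{lem:kernels}(d), each integrand satisfies
\[
 \|g_a\|_{L^2}^2=\sum_i\|\one_{J_i}g_a\|_{L^2}^2\le C\sum_i\|\one_{J_i}g_a\|_H^2\le CN^{1-2\vartheta}\longrightarrow0 .
\]
Thus $A$ is the increment of a deterministic $\vartheta$-H\"older path. Applying this to $\pi_2(\bX-\overline{\mathbf B})$, with $\vartheta=2\eta>1/2$, gives the first formula.

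Let $m=3$, so that $H\le1/3$. For $H<1/2$, the quantity $\|g\|_H^2$ is a constant multiple of $\iint_{\R^2}|g(u)-g(v)|^2|u-v|^{2H-2}\dd u\dd v$. It follows that the coordinates of $\one_{[s,t]}\varphi^{(2)}_{s,\cdot}$ and $\one_{[s,t]}\varphi^{(2)}_{\cdot,t}$ have norm $O(|t-s|^{2\eta+H})$. So the sum $W_{s,t}$ of the two Wiener integrals in the statement exists, is local, and is $O(|t-s|^{3\eta})$ in $L^2(\mu)$. Splitting the integrals at $u$ gives
\[
 W_{s,t}-W_{s,u}-W_{u,t}=\varphi^{(2)}_{s,u}\otimes B_{u,t}+B_{s,u}\otimes\varphi^{(2)}_{u,t}.
\]
By multiplicativity, $\pi_3(\bX-\overline{\mathbf B})$ satisfies the same identity. The difference of the two families is additive, and the preceding paragraph applies with $\vartheta=3\eta$.
\end{proof}

\part{Local flows and the commutator obstruction}

\section{Half-densities and the commutator rectangle}

For a $C^2$ diffeomorphism $g$ and a $C^2$ vector field $v$ on $\R^n$, put
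\[
 U_g\phi:=|\det\nabla g|^{1/2}\,\phi\circ g,\qquad
 \cL_v\phi:=v\cdot\nabla\phi+\tfrac12(\operatorname{div}v)\phi .
\]
The operator $U_g$ is orthogonal on the real space $L^2(\R^n)$, and $U_{g'\circ g}=U_gU_{g'}$. For smooth fields, $[\cL_v,\cL_{v'}]=\cL_{[v,v']}$.

The map $g\mapsto U_g$ is strongly continuous for the $C^2_{\rm loc}$ topology. Indeed, for continuous compactly supported $\phi$ we have pointwise convergence with constant norm, and such $\phi$ are dense.

A mixed difference of fourfold products detects a Lie bracket, even though only the first-order behaviour of each factor is known.

\begin{lemma}[Commutator rectangle]\label{lem:rectangle}
Let $\lambda=\lambda_N\downarrow0$. For $j=1,\dots,4$, let $g_j,g_j'$ be $C^2$ diffeomorphisms depending on $N$. Suppose that $(g_j-\id)/\lambda\to v_j$ and $(g_j'-\id)/\lambda\to v_j'$ in $C^2_{\rm loc}$, where the limits are smooth and
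\[
 v_1'-v_1=v_3-v_3'=P,\qquad v_2'-v_2=v_4-v_4'=Q .
\]
Write $U_j=U_{g_j}$ and $U_j'=U_{g_j'}$, and put
\[
 \Gamma:=U_1'U_2'U_3'U_4'-U_1'U_2U_3'U_4-U_1U_2'U_3U_4'+U_1U_2U_3U_4 .
\]
Then $\lambda^{-2}\Gamma\psi\to\cL_{[P,Q]}\psi$ in $L^2(\R^n)$ for every $\psi\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Convergence in $C^l_c$ will mean convergence in $C^l$ with supports in a fixed ball. Let $g=\id+\lambda v_N$ with $v_N\to v$ in $C^2_{\rm loc}$. For a ball $K$ and a larger concentric ball $K'$, the contraction principle gives $g(K')\supseteq K$ for large $N$. Since $g$ is injective, $g^{-1}(K)\subseteq K'$, and supports stay bounded. Also,
\[
 \lambda^{-1}\bigl(|\det\nabla g|^{1/2}-1\bigr)\to\tfrac12\operatorname{div}v\ \text{ in }C^1_{\rm loc},\qquad
 \phi\circ g-\phi=\lambda\int_0^1v_N\cdot\nabla\phi(\cdot+\theta\lambda v_N)\dd\theta .
\]
These formulas give two rules.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
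\item If $\phi_N\to\phi$ in $C^1_c$, then $U_g\phi_N\to\phi$ in $C^1_c$, and $\lambda^{-1}(U_g-1)\phi_N\to\cL_v\phi$ in $C^0_c$.
\item If $\lambda^{-1}(\phi_N-\psi)\to\chi$ in $C^1_c$, then $\lambda^{-1}(U_g\phi_N-\psi)\to\chi+\cL_v\psi$ in $C^1_c$.
\end{enumerate}
For (b), write $U_g\phi_N-\psi=(U_g-1)\psi+U_g(\phi_N-\psi)$. Use the smoothness of $\psi$ in the first term and (a) in the second.

Expanding the products verifies the identity
\begin{align*}
 \Gamma={}&(U_1'-U_1)(U_2'U_3'U_4'-U_2U_3'U_4)\\
 &+U_1(U_2'-U_2)(U_3'-U_3)U_4'+U_1U_2(U_3'-U_3)(U_4'-U_4).
\end{align*}
Repeated use of (b) gives the following limits in $C^1_c$:
\begin{gather*}
 \lambda^{-1}(U_2'U_3'U_4'-U_2U_3'U_4)\psi\to\cL_Q\psi-\cL_Q\psi=0,\\
 \lambda^{-1}(U_3'-U_3)U_4'\psi\to-\cL_P\psi,\qquad
 \lambda^{-1}(U_4'-U_4)\psi\to-\cL_Q\psi .
\end{gather*}
Now apply (a), and note that $U_1$ and $U_2$ tend strongly to the identity. The three terms of $\lambda^{-2}\Gamma\psi$ converge in $L^2$ to $0$, $-\cL_Q\cL_P\psi$ and $\cL_P\cL_Q\psi$.
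\end{proof}

\section{The obstruction for noncommuting vector fields}

\begin{proof}[Proof of Theorem~\ref{thm:flow}(i)]
Let $H\le1/4$, and let $Y$ be a local solution flow on $D$. Suppose, after relabelling, that $[V_1,V_2]\ne0$. Choose $\psi\in C_c^\infty(\R^n)$ such that
\[
 f:=\cL_{[V_1,V_2]}\psi
\]
has norm one in $L^2(\R^n)$. This is possible: at a point where the bracket is nonzero, let $\psi$ vanish and have the bracket as its gradient, and then rescale.

Put $U_{s,t}:=U_{Y_{s,t}}$, so that $U_{s,t}=U_{s,u}U_{u,t}$ on $D$. By \eqref{eq:consistency} and strong continuity, $U_{0,t}f\to f$ in measure on $D$ as $t\downarrow0$. Fix $\tau\in(0,1)$ such that
\begin{equation}\label{eq:tau}
 \int_D\langle f,U_{0,t}f\rangle\dd\mu\ge\tfrac12\mu(D)\qquad(0\le t\le\tau).
\end{equation}

\emph{Step 1: resampling two loops in each cell.}
Divide $[0,\tau]$ into $N$ equal cells. Divide the $k$th cell into four quarters $J_{k,1},\dots,J_{k,4}$ of length $\delta:=\tau/(4N)$, and put $\lambda:=\delta^H$. Let $h_k^1$ and $h_k^2$ be paths that vanish outside the $k$th cell and are affine on its quarters. The path $h^1_k$ moves only in component $1$, with increments $(1,0,-1,0)$ on the four quarters. The path $h^2_k$ moves only in component $2$, with increments $(0,1,0,-1)$.

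For $h=\sum z_kh_k^a$, Lemma~\ref{lem:CM}(a) and H\"older's inequality give
\[
 \|h\|_\Hh^2\le C\int|\widehat h|^2|\xi|^{1+2H}\dd\xi\le C\|h\|_{L^2}^{1-2H}\|\dot h\|_{L^2}^{1+2H}\le C\lambda^{-2}\sum z_k^2 .
\]
By Lemma~\ref{lem:splitting}, there is $c>0$, independent of $N$, such that
\[
 X^{00}:=R+c\lambda\sum_k(\alpha_kh^1_k+\beta_kh^2_k)
\]
has law $\mu$, where $R$ and the standard Gaussians $\alpha_k,\beta_k$ are independent. Take independent copies $\alpha',\beta'$ of $\alpha,\beta$. Define $X^{10}$, $X^{01}$ and $X^{11}$ by replacing $\alpha$, $\beta$ and both, respectively.

All four paths have law $\mu$. Their mutual uniform distances are $O(\lambda\sqrt{\log N})$ in probability, and so tend to zero. Let $E_N$ be the event that all four lie in $D$. Put
\[
 p_N:=\Pp(X^{00}\in D\mid R),\qquad G_N:=\{p_N>1/2\}.
\]
The paths $X^{00}$ and $X^{11}$ are conditionally independent and identically distributed given $R$. Lemma~\ref{lem:lusin}, applied to $\one_D$, therefore gives $\E[p_N(1-p_N)]\to0$. It follows from this and the same lemma that
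\begin{equation}\label{eq:events}
 \text{$G_N$, $E_N$ and $\{X^{00}\in D\}$ differ by events of probability $o(1)$.}
\end{equation}

\emph{Step 2: a cell of small variance.}
For each quarter $J$, fix an $\F_J$-measurable version $\widetilde Y_J$ of $Y_J$ on all of $\Omega$. Let $S_k(x)$ be the ordered product of the operators $U_{\widetilde Y_J(x)}$ over the four quarters of the $k$th cell. Then
\[
 S_1\cdots S_k=U_{0,4k\delta}\quad\text{almost everywhere on }D.
\]
The operator $S_k(X^{00})$ depends only on $(R,\alpha_k,\beta_k)$. So these operators are conditionally independent given $R$. Define $f_0:=f$ and
\[
 f_k:=\E\bigl[S_k(X^{00})^*f_{k-1}\mid R\bigr]=\E\bigl[(S_1\cdots S_k)(X^{00})^*f\mid R\bigr].
\]
Each $f_k$ is a function of $R$ and has norm at most one. Since $S_k$ is orthogonal,
\[
 \nu_k:=\E\bigl[\|S_k(X^{00})^*f_{k-1}-f_k\|^2\mid R\bigr]=\|f_{k-1}\|^2-\|f_k\|^2 .
\]
With $\Xi_N:=(S_1\cdots S_N)^*f$, the sum telescopes to
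\[
 \sum_{k=1}^N\nu_k=1-\|f_N\|^2=\tfrac12\,\E\bigl[\|\Xi_N(X^{00})-\Xi_N(X^{11})\|^2\mid R\bigr].
\]
Almost everywhere on $D$, the map $\Xi_N$ equals the bounded Borel map $U_{0,\tau}^*f$, which does not depend on $N$. Lemma~\ref{lem:lusin} and \eqref{eq:events} therefore give $\sum_k\E[\one_{G_N}\nu_k]\to0$.

Because $H\le1/4$, the numbers $N\lambda^4=N(\tau/4N)^{4H}$ are bounded below. So we can choose a deterministic index $k=k(N)$ with
\[
 \E[\one_{G_N}\nu_k]=o(\lambda^4).
\]
Put $\Gamma:=S_k(X^{11})-S_k(X^{10})-S_k(X^{01})+S_k(X^{00})$. The four terms have the same conditional law given $R$, so $\E[\|\Gamma^*f_{k-1}\|^2\mid R]\le16\nu_k$. Consequently
\begin{equation}\label{eq:small}
 \one_{G_N}\lambda^{-2}\langle f_{k-1},\Gamma\psi\rangle\longrightarrow0\quad\text{in probability}.
\end{equation}

\emph{Step 3: the commutator in that cell.}
The increments on $J_{k,1}$ and $J_{k,3}$ do not involve $\beta$. Those on $J_{k,2}$ and $J_{k,4}$ do not involve $\alpha$. Hence $\Gamma$ has the form in Lemma~\ref{lem:rectangle}, with
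\[
 g_j=\widetilde Y_{J_{k,j}}(X^{00}),\qquad g_j'=\widetilde Y_{J_{k,j}}(X^{11}).
\]
Let $y_j,y_j'\in\R^d$ be the increments of $X^{00}$ and $X^{11}$ over $J_{k,j}$, divided by $\lambda$. Each is a standard Gaussian vector. By \eqref{eq:consistency}, the errors
\[
 \lambda^{-1}(g_j-\id)-\sum_ay_j^aV_a,\qquad \lambda^{-1}(g_j'-\id)-\sum_ay_j'^aV_a
\]
tend to zero in $C^2_{\rm loc}$, in probability on $E_N$. The differences $\sum_a(y_j'^a-y_j^a)V_a$ follow the pattern of the lemma, with
\[
 P=c(\alpha_k'-\alpha_k)V_1,\qquad Q=c(\beta_k'-\beta_k)V_2 .
\]
Put $\Theta_N:=c^2(\alpha_k'-\alpha_k)(\beta_k'-\beta_k)$. We claim that
\begin{equation}\label{eq:large}
 \one_{E_N}\|\lambda^{-2}\Gamma\psi-\Theta_Nf\|\longrightarrow0\quad\text{in probability}.
\end{equation}
If this failed, tightness would let us choose one sample point for each $N$ in a subsequence, such that the norm in \eqref{eq:large} stays bounded below, the eight errors tend to zero, and the vectors $y_j,y_j'$ stay bounded. Along a further subsequence these vectors converge. This contradicts Lemma~\ref{lem:rectangle}.

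\emph{Step 4: the contradiction.}
By \eqref{eq:events}, \eqref{eq:small} and \eqref{eq:large}, the product $\Theta_N\one_{G_N}\langle f_{k-1},f\rangle$ tends to zero in probability. The law of $\Theta_N$ does not depend on $N$ and has no atom at zero. So the bounded variables $\one_{G_N}\langle f_{k-1},f\rangle$ tend to zero in probability, and hence in mean. On the other hand, \eqref{eq:events} and \eqref{eq:tau} give
\begin{align*}
 \E\bigl[\one_{G_N}\langle f_{k-1},f\rangle\bigr]
 &=\E\bigl[\one_{G_N}\langle f,(S_1\cdots S_{k-1})(X^{00})f\rangle\bigr]\\
 &=\int_D\langle f,U_{0,4(k-1)\delta}f\rangle\dd\mu+o(1)\ \ge\ \tfrac12\mu(D)+o(1).
\end{align*}
This is impossible, since $\mu(D)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}(ii)]
Necessity is part~(i). For sufficiency, it is enough to construct a full-law flow.

If the vector fields commute, let $Y_{s,t}$ be the time-one map of $\sum_aB^a_{s,t}V_a$, as in \cite{Doss}. This family is local and has the flow property. By Taylor's formula, the error in \eqref{eq:consistency} is $O(|B_{s,t}|^2)$.

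If $H>1/4$, choose $\eta\in(H/2,H)$ close to $H$. We use the following facts from \cite[Chapters~10, 11 and~15]{FV}. The signatures of the piecewise linear interpolations of $B$ converge in probability to the canonical geometric $\eta$-H\"older rough path. The equation driven by that rough path generates a flow of smooth diffeomorphisms, which depends continuously on the driver. The Euler estimate, applied to the equation together with its first two variations, bounds the norm in \eqref{eq:consistency} by $C(x)|t-s|^{2\eta}$ with $C(x)$ finite. Interpolating within $[s,t]$ shows that the flow is local, and $2\eta>H$ gives \eqref{eq:consistency}.
\end{proof}

\section{Conclusion}

Measurability from local increments and Chen's identity make every lift polynomial, on any set of positive probability. For a common Hurst index, the local off-diagonal second levels are as follows:
\[
 \begin{array}{c|l}
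 0<H\le\frac14&\text{none},\\[1mm]
 \frac14<H\le\frac34&\overline\A^{ab}\text{ plus a deterministic increment and Wiener integrals},\\[1mm]
 1-\frac1{2k}<H\le1-\frac1{2k+2}&\text{the same, plus Hermite integrals of orders }2,\dots,k\quad(k\ge2).
 \end{array}
\]
In the first range, a differential equation has a local solution flow only if its vector fields commute.

The explicit list is complete at level two. At any higher level, two local lifts with the same lower levels differ by functionals of the form \eqref{eq:additive}. We have not determined which of the coordinates \eqref{eq:classification} extend to the next level in the absence of H\"older bounds. We have also not treated flows driven by components with different indices.

\end{document}
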